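\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{\textbf{Definition}}[section]
\newtheorem{theo}[defi]{\textbf{Theorem}}
\newtheorem{lemma}[defi]{\textbf{Lemma}}
\newtheorem{prop}[defi]{\textbf{Proposition}}
\newtheorem{coro}[defi]{\textbf{Corollary}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cqfd}{$\square$\smallskip}

\title{Parabolic groups acting on Menger compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\footnotesize
{\bf Abstract.}
We prove that a finitely generated group is a maximal parabolic subgroup of a relatively hyperbolic group with Menger curve boundary if and only if it is one-ended. This answers a question of Dahmani. More generally, for $n\leq 3$, the groups that occur for the $n$-dimensional Menger compactum are exactly those of type $F_n$ that are $(n-1)$-connected at infinity. We also show that every infinite finitely generated group, torsion or not, occurs for a one-dimensional connected boundary that no finite set disconnects.
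}
\end{center}

A cusp group of a hyperbolic $(m+1)$-manifold of finite volume acts properly and cocompactly on the complement of a point in $S^m$, and it is virtually $\mathbb{Z}^m$. The first property survives in relatively hyperbolic groups: a maximal parabolic subgroup acts properly and cocompactly on the complement of its fixed point in the Bowditch boundary \cite{Brel}. The second does not, and one may ask how much the topology of the boundary still says about the parabolic subgroups.

F.~Dahmani studied this problem in dimension one \cite{D}. His main theorem states that an infinite finitely generated group which is not a torsion group is a maximal parabolic subgroup for some one-dimensional, connected, locally connected boundary without global cut point. He left open whether torsion groups have to be excluded. His groups are amalgams over cyclic subgroups, so their boundaries have cut pairs. Our first result removes both the hypothesis and the cut pairs.

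\begin{theo}\label{theo;all}
Every infinite finitely generated group $H$ embeds in a group $\Gamma$ which is hyperbolic relative to the conjugates of $H$, and whose boundary has the following properties. It is one-dimensional, connected and locally connected, no finite subset disconnects it, and all its local cut points are parabolic points.
\end{theo}

By an argument of M.~Kapovich and B.~Kleiner \cite{KK}, a connected one-dimensional boundary with no local cut point is a Sierpinski carpet or a Menger curve. Dahmani showed that the carpet only admits virtual surface groups as maximal parabolic subgroups, and that the Menger curve only admits one-ended groups \cite[Theorem 0.3, Proposition 3.3]{D}. He raised the question whether all one-ended groups occur in the latter case. We answer it, and we solve the same problem for the Menger compacta $\mu^2$ and $\mu^3$.

\begin{theo}\label{theo;menger}
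Let $n\in\{1,2,3\}$. A finitely generated group is a maximal parabolic subgroup of a relatively hyperbolic group with boundary homeomorphic to $\mu^n$ if and only if it is of type $F_n$ and $(n-1)$-connected at infinity. These conditions are necessary for every $n\geq 1$.
\end{theo}

The case $n=1$ reads as follows.

\begin{coro}\label{coro;curve}
The finitely generated groups that are maximal parabolic subgroups of relatively hyperbolic groups with Menger curve boundary are exactly the one-ended ones. In particular, every infinite finitely generated torsion group occurs.
\end{coro}

Since \cite{D}, M.~Haulmark \cite{Hau}, and A.~Dasgupta and G.~C.~Hruska \cite{DH}, have related the cut points and local cut points of Bowditch boundaries to splittings. Their results help to recognise the boundary of a given group, but they do not provide groups with a prescribed parabolic subgroup. For hyperbolic groups, J.~Dymara and D.~Osajda \cite{DO} proved that thick right-angled hyperbolic buildings have Menger compacta as boundaries, and so realised $\mu^n$ for $n\leq 3$. To our knowledge no larger $n$ has been realised in that setting. We do not prove sufficiency in Theorem \ref{theo;menger} for $n\geq 4$; the missing ingredient is a substitute for Theorem \ref{theo;PS} below.

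In both theorems, $\Gamma=G\rtimes H$, where $G$ is a graph product of groups of order $3$ over a locally finite complex $L$ on which $H$ acts. This is a graph-wreath product in the sense of \cite{KM}, and a variant of the reflection trick of M.~Davis \cite{Dav}. The relative hyperbolicity of such products has been studied, for other peripheral subgroups, by K.~Oyakawa \cite{Oy}. From \cite{DO} we take the idea of combining the branching of a building with Bestvina's characterisation of $\mu^n$. The condition we put on $L$ is the one that governs connectivity at infinity of buildings in \cite{DM}. The new difficulty is that $L$ is not compact, and that the boundary contains a parabolic point for each chamber. We handle it with two maps that push the walls of the building into the boundary and have disjoint images (Proposition \ref{prop;push}).

\section{About boundaries and Menger compacta}

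We follow Bowditch's approach to relative hyperbolicity, with finitely generated maximal parabolic subgroups. A graph is \emph{fine} if each edge lies in only finitely many circuits of any given length.

\begin{theo}(\cite[Definition 2 and Sections 7--9]{Brel})\label{theo;bow}
Let a finitely generated group $\Gamma$ act on a connected fine hyperbolic graph $Y$, with finitely many orbits of edges, finite edge stabilizers, and infinite finitely generated vertex stabilizers. Then $\Gamma$ is hyperbolic relative to the vertex stabilizers. Its boundary is the compact metrisable space $M=Y^0\cup\partial Y$, in which a basis of neighbourhoods of a point $a$ is given by the sets
$$M(a,A)=\{b\in M : \hbox{every geodesic from $a$ to $b$ avoids } A\setminus\{a\}\},\qquad A\subset Y^0 \hbox{ finite}.$$
The set $Y^0$ is dense in $M$, and it is the set of parabolic points.
\end{theo}

A \emph{local cut point} is a point that disconnects one of its connected open neighbourhoods. A \emph{$k$-sphere} in a space is a continuous map from $S^k$; it \emph{bounds} in a subset if it extends to a map from the ball $B^{k+1}$ to this subset. Let $n\geq1$, and let $k$ range over $\{0,\dots,n-1\}$. A non-empty space is
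\begin{itemize}
\item \emph{$(n-1)$-connected} if all $k$-spheres bound;
\item $LC^{n-1}$ if each neighbourhood $U$ of a point contains a neighbourhood whose $k$-spheres bound in $U$;
\item \emph{$(n-1)$-connected at infinity} if it is not compact, and for each compact set $C$ there is a compact set $C'$ such that the $k$-spheres outside $C'$ bound outside $C$.
\end{itemize}

A group $H$ is \emph{of type $F_n$} if it acts freely and cocompactly on an $(n-1)$-connected CW complex. One can then take for this complex a regular $H$-cover of a finite simplicial complex of dimension at most $n$. The group is \emph{$(n-1)$-connected at infinity} if this cover is; the choice of cover does not matter (see \cite{Geo}, or Proposition \ref{prop;nec}). For $n=1$ the two conditions mean finitely generated and one-ended. For $n=2$ they mean finitely presented, one-ended and simply connected at infinity.

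A compact metric space has the \emph{disjoint $n$-discs property} if any two maps from $B^n$ to it can be uniformly approximated by maps with disjoint images.

\begin{theo}(Bestvina \cite{Be})\label{theo;best}
A compact metric space is homeomorphic to $\mu^n$ if and only if it is $n$-dimensional, $(n-1)$-connected, $LC^{n-1}$, and has the disjoint $n$-discs property.
\end{theo}

{\it Remark.} It is enough to check that the dimension $m$ is at most $n$. Indeed the other conditions force $m\geq1$, and they remain true with $m$ in place of $n$, so the space is $\mu^m$. Now $\mu^m$ contains a copy of $S^m$, and retracts onto it because it is $m$-dimensional \cite[Chapter VI]{HW}. Thus it is not $m$-connected, and $m=n$.
\smallskip

A simplicial complex is \emph{flag-no-square} if every finite set of pairwise adjacent vertices spans a simplex, and every cycle of length $4$ has a diagonal. The next result is due to A.~Dranishnikov \cite{Dr} in dimension $2$.

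\begin{theo}(Przytycki and \'Swi\c{a}tkowski \cite[Proposition 2.13]{PS})\label{theo;PS}
A finite simplicial complex $Q$ of dimension at most $3$ has a flag-no-square PL triangulation in which each simplex of $Q$ is a full subcomplex.
\end{theo}

Fullness can be read on the construction. A tetrahedron is replaced by the subcomplex of the boundary of the $600$-cell spanned by the vertices outside a fixed tetrahedron $\tau$. Its faces are its intersections with the links of the faces of $\tau$, and links in a flag complex are full.

\section{Relatively hyperbolic groups with a prescribed parabolic subgroup}

Our goal here is Theorem \ref{theo;all}. It only requires $n=1$, but we carry out the construction for general $n$, since it will serve again in Section 3.

\subsection{Choice of a complex}

If $L$ is a simplicial complex with vertex set $S$, and $T\subset S$, we write $L[T]$ for the full subcomplex spanned by $T$. Simplices are non-empty, and are identified with their sets of vertices when convenient.

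\begin{defi}
Let $H$ be an infinite group. A simplicial complex $L$ with a free cocompact action of $H$ is \emph{$n$-admissible} if it is flag-no-square, of dimension at most $n$, and if $L$ and all the $L[S\setminus\sigma]$, for $\sigma$ a simplex, are $(n-1)$-connected.
\end{defi}

Such a complex is infinite, connected and locally finite.

\begin{prop}\label{prop;L}
For $n\in\{1,2,3\}$, every infinite group $H$ of type $F_n$ has an $n$-admissible complex.
\end{prop}

{\it Proof. } Let $N$ be an $(n-1)$-connected regular $H$-cover of a finite simplicial complex. Let $\hat N$ be the complex with vertex set $N^0\times\{0,\dots,n+1\}$ whose simplices are the sets that project onto simplices of $N$. It is also a regular $H$-cover of a finite simplicial complex, and it deformation retracts onto $N\times\{0\}$. Its $n$-skeleton $P$ is therefore $(n-1)$-connected.

For a simplex $\rho$ of $P$, let $D(\rho)$ be the union of the simplices of $P$ that do not contain $\rho$. We claim that $D(\rho)$ is $(n-1)$-connected. As $\rho$ has at most $n+1$ vertices, some vertex $v\notin\rho$ has the same projection as a vertex of $\rho$. The link $\Lambda$ of $\rho$ in $\hat N$ is a cone with apex $v$. So the star $\rho*\Lambda$ meets the union of the simplices of $\hat N$ not containing $\rho$ along a contractible complex, namely $\partial\rho*\Lambda$. This union is thus homotopy equivalent to $\hat N$, and $D(\rho)$ is its $n$-skeleton. The claim follows.

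Apply Theorem \ref{theo;PS} to the barycentric subdivision of $P/H$, and lift the result to a triangulation $L$ of $P$. It is flag-no-square, because a covering map is an isomorphism on closed stars of vertices.

Let $\sigma$ be a simplex of $L$. It lies in a simplex $B$ of the barycentric subdivision of $P$, given by a chain $\rho_0\subset\dots\subset\rho_m$. Let $\rho$ be the smallest $\rho_i$ that meets $\sigma$. If $\Delta$ is a simplex of $P$, each of $B\cap\Delta$ and $B\cap\partial\Delta$ is empty or a face of $B$. By fullness, each of $\sigma\cap\Delta$ and $\sigma\cap\partial\Delta$ is empty or a face of $\sigma$. The first is non-empty exactly when $\Delta\supset\rho$, and the second exactly when $\Delta\supsetneq\rho$.

For $\Delta\supset\rho$, the inclusion $\partial\Delta\setminus\sigma\to\Delta\setminus\sigma$ is a homotopy equivalence. To see this, take a derived regular neighbourhood $R$ of the simplex $\sigma\cap\Delta$ in $\Delta$. It is a ball (see \cite[Chapter 3]{RS} for the PL facts used here). If $\Delta=\rho$, then $R$ is interior to $\Delta$ and the closure of its complement is a collar of $\partial\Delta$. Otherwise $R\cap\partial\Delta$ is a ball of codimension one in $\Delta$. Then the frontier of $R$ in $\Delta$ and the closure of $\partial\Delta\setminus R$ are balls too, so that $\Delta\setminus\sigma$ and $\partial\Delta\setminus\sigma$ are both contractible.

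These two sets deformation retract onto their intersections with $L[S\setminus\sigma]$. Treating the simplices $\Delta\supset\rho$ by decreasing dimension, we deformation retract $L[S\setminus\sigma]$ onto $D(\rho)$. \cqfd

\subsection{The group and its boundary}

From now on $n\geq1$ is arbitrary, $H$ is infinite, and $L$ is an $n$-admissible complex for $H$, with vertex set $S$. Put
$$G=\langle\, S \mid s^3=1 \ (s\in S),\quad st=ts \ (s,t \hbox{ adjacent})\,\rangle,\qquad \Gamma=G\rtimes H,$$
where $H$ permutes the generators. The group $\Gamma$ is finitely generated. Let $Y$ be the Cayley graph of $G$ with respect to $S^{\pm1}$, and $|g|$ the word length. For $T\subset S$, let $G_T$ be the subgroup generated by $T$. A \emph{cell} is a coset $gG_\tau$, where $\tau$ is a simplex of $L$. It is a finite set, of diameter at most $n+1$ in $Y$.

The letters $s$ and $s^{-1}$ have \emph{type} $s$; the first is \emph{positive} and the second \emph{negative}. A word is \emph{reduced} if any two letters of the same type $s$ are separated by a letter that does not commute with $s$. By Green's normal form theorem \cite{Gr}, the reduced words are the geodesic ones, and two reduced words for the same element differ by exchanges of consecutive commuting letters.

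The $|g|$ letters of an element $g$ thus form a partially ordered set, in which $a<b$ when $a$ precedes $b$ in every reduced word for $g$. Incomparable letters have adjacent types. Changing signs affects neither reducedness nor this order. We say that $u$ is a \emph{prefix} of $g$, and write $u\preceq g$, if $u$ lies on a geodesic from $1$ to $g$. The prefixes of $g$ correspond to the lower subsets of its set of letters.

Let $\In(g)$ and $\Fin(g)$ be the sets of types of the minimal and of the maximal letters of $g$. For $g\neq1$ they are simplices. The following facts are immediate from the normal form.
\begin{itemize}
\item[(W1)] If $u\preceq g$, then $\In(u)\subset\In(g)$.
\item[(W2)] If $\Fin(u)\cap\In(v)=\emptyset$, then $u\preceq uv$.
\item[(W3)] A cell $gG_\tau$ has a unique element $b$ with $\Fin(b)\cap\tau=\emptyset$. It is a prefix of all the elements $b\prod_{s\in\tau}s^{e_s}$, $e_s\in\{0,\pm1\}$, of the cell.
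\end{itemize}

Let $\ell(g,g')$ be the greatest length of a common prefix of $g$ and $g'$, and $(g|g')$ their Gromov product at $1$. For finite $L$, hyperbolicity in the next lemma is due to Meier \cite{Me}.

\begin{lemma}\label{lem;hyp}
One has $\ell(g,g')\leq(g|g')\leq\ell(g,g')+\frac{n+1}{2}$. The graph $Y$ is hyperbolic and fine.
\end{lemma}

{\it Proof. } Write $g=wa$ and $g'=wa'$, with $w$ a longest common prefix, and let $\tau=\In(a)\cap\In(a')$. For $s\in\tau$, the minimal letters of type $s$ in $a$ and $a'$ have opposite signs. So there are reduced expressions $a=ub$ and $a'=u^{-1}b'$, where $u$ has one letter of each type in $\tau$, and $a^{-1}a'=b^{-1}ub'$. The words $b^{-1}u$ and $ub'$ are reduced. If $b^{-1}ub'$ were not, a letter of $b^{-1}$ and a letter of $b'$, of the same type $s$, would be separated only by letters of types adjacent to $s$. This would give $s\in\tau$, although $u$ lies between them. Hence $(g|g')=|w|+|\tau|/2$.

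Let $I$ and $I'$ be lower sets of letters of an element $y$. Each letter of $I\setminus I'$ is incomparable to each letter of $I'\setminus I$. As $L$ has no square, in one of these two sets the types are pairwise equal or adjacent. This set spells a subword of a reduced word, so it has at most $n+1$ letters. Thus $|I\cap I'|\geq\min(|I|,|I'|)-(n+1)$, and
$$\ell(x,z)\geq\min\{\ell(x,y),\ell(y,z)\}-(n+1)\qquad\hbox{for all } x,y,z\in G.$$
This proves hyperbolicity.

If $g,g'\neq1$ are adjacent in $Y$, they lie in a cell $\{b,bs,bs^{-1}\}$, so one of $\In(g),\In(g')$ contains the other. Therefore, if a path of length $m$ avoiding $1$ joins $s^{\pm1}$ to $t^{\pm1}$, then $s$ and $t$ are at distance at most $m$ in $L$. Since $L$ is locally finite and $Y$ is homogeneous, each edge of a circuit of given length leaves finitely many possibilities for the next one. So $Y$ is fine. \cqfd

The group $\Gamma$ acts on $Y$, transitively on vertices, and the stabilizer of $1$ is $H$. Since $H$ acts freely on $S$ with finitely many orbits, Theorem \ref{theo;bow} applies. Thus $\Gamma$ is hyperbolic relative to the conjugates of $H$, with boundary $M=G\cup\partial Y$. We fix a compatible metric $d$ on $M$. Unless $Y$ is mentioned, closures, limits and diameters of subsets of $G$ are taken in $M$. For $F\subset S$ finite, put
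$$U_F=\{g\in G:\In(g)\cap F=\emptyset\}.$$

\begin{lemma}\label{lem;conv}
{\bf 1.} For $p\in G$, the sets $pU_F$ are the traces on $G$ of a basis of neighbourhoods of $p$. If $g_k\to p$ and $a$ is a letter, then for large $k$ one has $p\preceq g_k$, and $a\preceq g_k$ if and only if $a\preceq p$.

{\bf 2.} Every sequence in $G$ has a subsequence $(g_k)$ such that either $(g_k)$ converges to a vertex, or there is a geodesic ray $1=p_0,p_1,\dots$ with $p_j\preceq g_k$ whenever $k\geq j$.

{\bf 3.} A sequence of vertices converges in $M$ to $\xi\in\partial Y$ if and only if it converges to $\xi$ in the sense of Gromov.
\end{lemma}

{\it Proof. } 1. A vertex belongs to $M(1,A)$ when none of its prefixes is in $A\setminus\{1\}$. Hence $M(1,F^{\pm1})\cap G=U_F$, and by (W1), $M(1,A)$ contains $U_F$ for $F=\bigcup_{a\in A}\In(a)$. If $g_k\to p$, then $\In(p^{-1}g_k)$ eventually misses $\Fin(p)$ and the type of $a$. We conclude by (W2), since a minimal letter of $g_k$ is then a minimal letter of $p$ or of $p^{-1}g_k$.

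2. Suppose that $p_j$ is a prefix of all the terms of a subsequence. If this subsequence does not converge to $p_j$, then by 1 some letter $a$ is a prefix of $p_j^{-1}g_k$ for infinitely many of its terms. Keep these terms, and put $p_{j+1}=p_ja$. If the process never stops, take a diagonal subsequence.

3. If $g_k\to\xi$ in the sense of Gromov, the geodesics from $\xi$ to $g_k$ eventually avoid any bounded subset of $Y$, so $g_k\to\xi$ in $M$. Conversely, let $g_k\to\xi$ in $M$. By 2, every subsequence has a further subsequence that converges in the sense of Gromov to the end of a ray. This end must be $\xi$. \cqfd

Put $\Cone(c)=\{g\in G:c\preceq g\}$. The \emph{shadow} $\Sh(c)$ is the union of the sets $\Cone(\hat c)$, where $\hat c$ ranges over the elements obtained from $c$ by changing the signs of some maximal letters (possibly none).

\begin{lemma}\label{lem;null}
Given $\epsilon>0$, only finitely many cells have diameter at least $\epsilon$, and only finitely many $c\in G$ satisfy $\diam\Sh(c)\geq\epsilon$.
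\end{lemma}

{\it Proof. } We first treat cones. By compactness, it is enough to show that if distinct elements $c_k$ tend to $x\in M$, and $c_k\preceq g_k$, then $g_k\to x$. If $x\in\partial Y$, this holds because $(c_k|g_k)=|c_k|\to\infty$. If $x$ is a vertex, then for large $k$ we have $x\neq c_k$ and $x\preceq c_k\preceq g_k$. The simplex $\In(x^{-1}g_k)$ then contains the simplex $\In(x^{-1}c_k)$, which leaves every finite set. By local finiteness so does $\In(x^{-1}g_k)$, and $g_k\to x$.

A cell $bG_\tau$, with $b$ as in (W3), lies in $\Cone(b)$. For fixed $b$, it lies in a given $bU_F$ for all but finitely many $\tau$. This proves the assertion on cells.

Finally, for $c\neq1$, all the elements $\hat c$ lie in the cell $cG_{\Fin(c)}$. A given cell, or a given $\hat c$, arises from only finitely many $c$. The assertion on shadows follows. \cqfd

\begin{lemma}\label{lem;dim}
The dimension of $M$ is at most $n$.
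\end{lemma}

{\it Proof. } For $T\subset S$, let $M_T$ be the closure of $G_T$. We show by induction on $k\geq0$ that $\dim L[T]\leq k$ implies $\dim M_T\leq k$. Note that $G_T$ contains the prefixes of its elements. For $A\subset G_T$, put $\delta A=\overline{A}\cap\overline{G_T\setminus A}$. Let $\mathcal{B}$ be the family of the sets $A$ with $\dim\delta A\leq k-1$, which means $\delta A=\emptyset$ if $k=0$. It is $G_T$-invariant, and by the sum theorem \cite[Chapter III]{HW} it is a Boolean algebra.

Let $a$ be a letter of type $s\in T$. We claim that $A=G_T\cap\Cone(a)$ is in $\mathcal{B}$. A point $x\in\delta A$ is the limit of sequences $g_i\in A$ and $g_i'\in G_T\setminus A$. By Lemma \ref{lem;conv}, $x$ is not a vertex, so $g_i$ and $g_i'$ have common prefixes $u_i$ with $|u_i|\to\infty$ and $u_i\to x$. Since $a\not\preceq u_i$, the minimal letter $a$ of $g_i$ is incomparable to all the letters of $u_i$. Hence $u_i\in G_{T'}$, where $T'$ is the set of neighbours of $s$ in $T$. If $k=0$, this is impossible, as $T'$ is empty. Otherwise $\delta A\subset M_{T'}$ and $\dim L[T']\leq k-1$, and the claim follows by induction.

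If $c=a_1\cdots a_m$ is reduced, then $\Cone(c)=\bigcap_j a_1\cdots a_{j-1}\Cone(a_j)$. Also $G\setminus U_F$ is a finite union of cones of letters. So $\mathcal{B}$ contains the sets $G_T\cap\Cone(c)$ and $G_T\cap cU_F$, for $c\in G_T$. Given $\epsilon>0$, enumerate those of these sets whose diameter is less than $\epsilon$. Finitely many of them cover $G_T$. Otherwise we could choose $g_i\in G_T$ outside the first $i$ sets, whereas by Lemmas \ref{lem;conv} and \ref{lem;null} a subsequence stays in a single one.

Given $x\in M_T$, let $A\in\mathcal{B}$ be the union of the members of this finite cover whose closure contains $x$. Then $M_T\setminus\overline{G_T\setminus A}$ is an open neighbourhood of $x$ in $M_T$, of diameter at most $2\epsilon$, with frontier in $\delta A$. Hence $\dim M_T\leq k$. \cqfd

\subsection{Pushing the walls to the boundary}

For a point $x$ of $L$, let $\tau(x)$ be the simplex formed by the vertices at which the barycentric coordinate of $x$ is largest. For $T\subset S$, put $K(T)=\{x\in L:\tau(x)\cap T\neq\emptyset\}$. This is a subcomplex of the barycentric subdivision of $L$. It deformation retracts onto $L[T]$, by shrinking the coordinates outside $T$. Define
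$$\Sigma=(G\times L)/\sim\,,\qquad (g,x)\sim(g',x)\ \hbox{ if }\ g^{-1}g'\in G_{\tau(x)}.$$
This locally finite polyhedron is the union of the walls in the Davis realisation of the building of $G$. The image $gL$ of $\{g\}\times L$ is a copy of $L$, which we call a \emph{chamber}. We identify $L$ with $1L$. For $C\subset G$, let $\Sigma(C)$ be the union of the chambers $gL$, $g\in C$.

To $z=[g,x]\in\Sigma$ we associate the cell $\alpha(z)=gG_{\tau(x)}$, which is the set of $g'$ such that $z\in g'L$. Every cell arises in this way, and $\alpha(z')\subset\alpha(z)$ for $z'$ close to $z$. We think of $\alpha(z)\subset M$ as the position of $z$. Accordingly, for $U\subset M$ and for $F\subset S$ finite, we put
$$\Sigma\langle U\rangle=\{z\in\Sigma:\alpha(z)\subset U\},\qquad \Sigma_F=\Sigma(U_F\setminus\{1\}).$$
Note that $\Sigma_F$ contains $K(S\setminus F)$. If $F^+$ is the union of $F$ and of its neighbours, then
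\begin{equation}\label{eq;incl}
\Sigma_{F^+}\subset\Sigma\langle U_F\rangle\subset\Sigma_F .
\end{equation}
The second inclusion holds because every cell has an element other than $1$. For the first, let a cell $bG_\tau$, with $b$ as in (W3), contain $g\in U_{F^+}\setminus\{1\}$, and let $g'$ be any element of it. If $b\neq1$, the simplex $\In(g')$ contains $\In(b)$, which misses $F^+$. If $b=1$, the simplex $\tau$ contains both $\In(g)$ and $\In(g')$. In either case $\In(g')$ lies in a simplex with a vertex outside $F^+$, so it misses $F$.

\begin{lemma}\label{lem;chambers}
If $C\subset G$ is non-empty and closed under prefixes, then $\Sigma(C)$ is $(n-1)$-connected. For $k\leq n-1$, every $k$-sphere in $\Sigma_F$ is homotopic in $\Sigma_F$ to a sphere in $K(S\setminus F)$.
\end{lemma}

{\it Proof. } A sphere is covered by finitely many of the given chambers $cL$, and we may include those indexed by the non-trivial prefixes of these $c$. Start from $L$ in the first case, and from $K(S\setminus F)$ in the second. Add the chambers $cL$, $c\neq1$, one at a time, by non-decreasing length of $c$.

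The chamber $cL$ meets the part already built along $cK(\Fin(c))$. Indeed, if $\tau(x)$ misses $\Fin(c)$, then $c$ is the unique shortest element of the cell of $[c,x]$, so this point is new. If $s\in\tau(x)\cap\Fin(c)$, the point lies in $c'L$, where $c'$ is obtained by deleting the maximal letter of type $s$ from $c$. This chamber is already there, except in the second case when $c'=1$; but then $s\notin F$ and the point is in $K(S\setminus F)$.

Now $K(\Fin(c))$ is contractible and $L$ is $(n-1)$-connected, so the pair $(L,K(\Fin(c)))$ is $(n-1)$-connected. A $k$-sphere can therefore be pushed off the added chambers, in reverse order. \cqfd

\begin{lemma}\label{lem;fill}
Let $U$ be a neighbourhood of $x\in M$. Assume that $x\in\partial Y$, or that $L$ is $(n-1)$-connected at infinity. Then $x$ has an open neighbourhood $V\subset U$ such that, for $k\leq n-1$, the $k$-spheres in $\Sigma\langle V\rangle$ bound in $\Sigma\langle U\rangle$.
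\end{lemma}

{\it Proof. } Let $x\in\partial Y$. By hyperbolicity and Lemma \ref{lem;conv}, we can choose $V$ so that $U$ contains every vertex at $Y$-distance at most $n+1$ from a geodesic between two vertices of $V$. Fix a vertex $b\in V$, and let $C$ be the set of vertices on the geodesics from $b$ to $V\cap G$. Then $\Sigma\langle V\rangle\subset\Sigma(C)\subset\Sigma\langle U\rangle$. As $b^{-1}C$ is closed under prefixes, $\Sigma(C)$ is $(n-1)$-connected.

If $x$ is a vertex, we may assume that $x=1$. Choose $F$ with $U_F\subset U$. Connectivity at infinity gives a finite set $E\supset F^+$ such that the $k$-spheres in $K(S\setminus E)$ bound in $K(S\setminus F^+)$. Choose $V$ with $V\cap G\subset U_E$. By (\ref{eq;incl}) and Lemma \ref{lem;chambers}, a $k$-sphere in $\Sigma\langle V\rangle$ is homotopic in $\Sigma_E$ to a sphere in $K(S\setminus E)$. Hence it bounds in $\Sigma_{F^+}\subset\Sigma\langle U\rangle$. \cqfd

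We come to the main step.

\begin{prop}\label{prop;push}
There are continuous maps $r^+,r^-:\Sigma\to M$, whose images are disjoint and contained in $\partial Y$, and a non-decreasing function $\theta$ with $\lim_{t\to0}\theta(t)=0$, such that
$$d\big(r^\pm(z),\alpha(z)\big)\leq\theta\big(\diam\alpha(z)\big)\qquad\hbox{for all } z\in\Sigma.$$
\end{prop}

{\it Proof. } Define the \emph{height} $\hgt(g)$ by counting $1$ for each negative letter of $g$ and $2$ for each positive letter. A cell $bG_\tau$, with $b$ as in (W3), has a unique element of greatest height, namely $b\prod_{s\in\tau}s$. We call it the \emph{top} of the cell. Let $\Fin^+(c)$ be the set of types of the positive maximal letters of $c$. Then $c$ is the top of $cG_\tau$ if and only if $\tau\subset\Fin^+(c)$. In particular each element is the top of only finitely many cells.

Let $\Sigma^j$ be the union of the chambers $cL$ with $\hgt(c)\geq j$, so that $\Sigma^0=\Sigma$. If $\hgt(c)=j$, the criterion above gives
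$$cL\cap\Sigma^{j+1}=cK\big(S\setminus\Fin^+(c)\big).$$
Two distinct chambers of height $j$ meet only inside $\Sigma^{j+1}$, by uniqueness of tops. By admissibility $K(S\setminus\Fin^+(c))$ is $(n-1)$-connected. Since $\dim L\leq n$, it is a retract of $L$. Choose such a retraction in each chamber of height $j$. The chambers form a locally finite closed cover, so we obtain a continuous retraction $R_j:\Sigma^j\to\Sigma^{j+1}$.

For $z\in\Sigma$, put $z_0=z$ and $z_{j+1}=R_j(z_j)$, and let $c_j$ be the top of $\alpha(z_j)$. Then $\hgt(c_j)\geq j$, so $|c_j|\geq j/2$. The point $z_{j+1}$ lies in $c_jL$, so $c_{j+1}$ is the top of a cell containing $c_j$. It is therefore obtained from $c_j$ by making some maximal letters positive, and appending some positive letters. A letter that is not maximal in $c_j$ is never maximal later, and keeps its sign. We deduce that
\begin{itemize}
\item[(i)] $c_i\in\Sh(c_j)$ and $\ell(c_i,c_j)\geq|c_j|-(n+1)$, for all $i\geq j$;
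\item[(ii)] the number of negative letters of $c_j$ does not increase with $j$.
\end{itemize}
By (i), the sequence $(c_j)$ converges to a point $r^+(z)\in\partial Y$, which lies in $\overline{\Sh(c_j)}$ for every $j$.

Let us check continuity. Fix $j$. If $z'$ is close enough to $z$, then $\alpha(z'_j)\subset\alpha(z_j)$. With $c_j'$ the top of $\alpha(z_j')$, we get
$$d(r^+(z),r^+(z'))\leq\diam\Sh(c_j)+\diam\alpha(z_j)+\diam\Sh(c'_j).$$
Both $c_j$ and $c_j'$ have height at least $j$. By Lemma \ref{lem;null}, the right-hand side is less than any given $\epsilon>0$ once $j$ is large, independently of $z$ and $z'$.

We also have $d(r^+(z),\alpha(z))\leq\diam\Sh(c_0)$. Cells have positive diameter. So when $\diam\alpha(z)\to0$, the cell $\alpha(z)$ leaves every finite family, its top $c_0$ leaves every finite set, and $\diam\Sh(c_0)\to0$. This gives the estimate for $r^+$.

The automorphism $\iota$ of $G$ that inverts each $s\in S$ induces homeomorphisms of $\Sigma$ and of $M$, compatible with $\alpha$. Put $r^-=\iota\circ r^+\circ\iota$. Since $\iota$ is uniformly continuous on $M$, the estimate holds for $r^-$ after enlarging $\theta$.

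By (ii), a point in the image of $r^+$ is the limit of elements $c_j$ with boundedly many negative letters. A point in the image of $r^-$ is the limit of elements $c_j''$ with boundedly many positive letters. The common prefixes of $c_j$ and $c_j''$ then have bounded length. By Lemmas \ref{lem;hyp} and \ref{lem;conv}, the two limits are different. \cqfd

\subsection{One-dimensional boundaries}

{\it Proof of Theorem \ref{theo;all}. } Take $n=1$, and $L$ as in Proposition \ref{prop;L}. We have seen that $\Gamma$ is hyperbolic relative to the conjugates of $H$, and that $\dim M\leq1$.

The vertices are dense in $M$, and the cells $pG_{\{s\}}$ shrink to $p$ when $s$ leaves the finite subsets of $S$. So every non-empty open subset of $M$ contains a cell. With Proposition \ref{prop;push}, this gives the following, for both signs.
\begin{itemize}
\item[(a)] Every open set $V\subset M$ lies in the closure of $r^\pm(\Sigma\langle V\rangle)$.
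\item[(b)] Every neighbourhood $U$ of a point contains a neighbourhood $U'$ with $r^\pm(\Sigma\langle U'\rangle)\subset U$.
\end{itemize}
By (a) and Lemma \ref{lem;chambers}, $r^+(\Sigma)$ is dense and connected. Thus $M$ is connected, and has dimension exactly $1$.

Let $x\in\partial Y$, and let $U$ and $U'$ be neighbourhoods of $x$ as in (b). By Lemma \ref{lem;fill}, there is an open neighbourhood $V\subset U'$ of $x$ such that $\Sigma\langle V\rangle$ lies in one path component $X$ of $\Sigma\langle U'\rangle$. One of the sets $r^+(X)$ and $r^-(X)$ misses $x$; call it $A$. It is connected, and its closure contains $V$ by (a). Hence $A\cup V$ is a connected neighbourhood of $x$ in $U$, and
\begin{equation}\label{eq;nocut}
V\setminus\{x\}\ \hbox{ lies in the connected subset }\ A\cup(V\setminus\{x\})\ \hbox{ of }\ U\setminus\{x\}.
\end{equation}

Now let $U$ and $U'$ be neighbourhoods of the vertex $1$ as in (b), and choose $F$ with $U_F\subset U'$. The graph $L[S\setminus F^+]$ has finitely many components. Adding the finite ones to $F^+$, we get a finite set $E$ such that all the components of $L[S\setminus E]$ are infinite. By Lemma \ref{lem;chambers}, each component $X$ of $\Sigma_E$ contains one of them. So $X$ contains infinitely many vertices $s$ of $L$. Their cells $G_{\{s\}}$ shrink to $1$, hence $1\in\overline{r^+(X)}$. It follows that $A=\{1\}\cup r^+(\Sigma_E)$ is connected, and it lies in $U$ by (\ref{eq;incl}). If $V\subset U$ is an open neighbourhood of $1$ with $V\cap G\subset U_E$, then $V\subset\overline A$ by (a) and (\ref{eq;incl}). So $A\cup V$ is a connected neighbourhood of $1$ in $U$. The other vertices are translates of $1$, and we have proved that $M$ is locally connected.

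If $U$ is a connected open neighbourhood of $x\in\partial Y$, every component of $U\setminus\{x\}$ accumulates at $x$. By (\ref{eq;nocut}) there is only one component. So every local cut point is parabolic.

Finally, suppose that some finite set $\Phi$ disconnects $M$, and take it minimal. Write $M\setminus\Phi=O_1\sqcup O_2$ with $O_1,O_2$ open and non-empty. By minimality, each point of $\Phi$ is in the closure of both $O_1$ and $O_2$. By (\ref{eq;nocut}) it is not in $\partial Y$. But then $M\setminus\Phi$ contains the dense connected set $r^+(\Sigma)$, a contradiction. \cqfd

\section{Parabolic groups acting on Menger compacta}

\subsection{Restrictions on the parabolic subgroups}

The next proposition extends \cite[Proposition 3.3]{D} to higher connectivity. Its proof is a standard approximation argument.

\begin{prop}\label{prop;nec}
Let a finitely generated group $H$ act properly discontinuously and cocompactly on a locally compact, metrisable, $(n-1)$-connected space $Z$. Then $H$ is of type $F_n$. If moreover $Z$ is $(n-1)$-connected at infinity, so is every $(n-1)$-connected simplicial complex of dimension at most $n$ on which $H$ acts freely and cocompactly.
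\end{prop}

{\it Proof. } Let $1\leq k\leq n$, and let $X$ be a $(k-1)$-connected simplicial complex of dimension at most $k$, on which $H$ acts freely and cocompactly. Give $X$ its path metric and a base point $x_0$. Working skeleton by skeleton, we build an equivariant map $\varphi:X\to Z$. It is proper. Let $O\subset Z$ be a relatively compact open set whose translates cover $Z$.

Let $f$ be an $m$-sphere in $X$, with $m\leq k$, and suppose that $\varphi\circ f$ extends to $g:B^{m+1}\to Z$. Triangulate the ball so finely that each simplex $\Delta$ satisfies $g(\Delta)\subset h_\Delta O$ for some $h_\Delta\in H$, and that $f$ maps each simplex of $S^m$ to a set of diameter at most $1$. Extend $f$ by sending each interior vertex $v$ to $h_vx_0$. By properness of the action and of $\varphi$, the vertices of each $\Delta$ are sent uniformly close to $h_\Delta x_0$. By cocompactness, spheres of dimension less than $k$ and of bounded diameter in $X$ bound balls of bounded diameter. So $f$ extends to a map $\hat f$ on the $k$-skeleton of the ball, such that
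\begin{equation}\label{eq;approx}
\hat f(\Delta^{(k)})\subset B(h_\Delta x_0,D)\qquad\hbox{for every simplex }\Delta,
\end{equation}
where $D$ does not depend on $f$ or $g$.

Assume that $k<n$, and take $m=k$. Then $g$ exists for every $f$. Let $X_0$ be a finite connected subcomplex containing $B(x_0,D)$. Attach finitely many free orbits of $(k+1)$-cells to $X$, so as to kill $\pi_1(X_0)$ if $k=1$, and the image of $H_k(X_0)$ in $H_k(X)=\pi_k(X)$ if $k\geq2$. By (\ref{eq;approx}), every $\hat f$ now extends to the whole ball. The new complex is thus $k$-connected, and $H$ is of type $F_{k+1}$. By induction $H$ is of type $F_n$.

For the second assertion, take $k=n$ and $m\leq n-1$, so that $\hat f$ is defined on the whole ball. Given a compact set $C\subset X$, let $E$ be the finite set of $h\in H$ such that $B(hx_0,D)$ meets $C$. If $f$ avoids a large enough compact set, we can choose $g$ avoiding $E\overline O$. Then no $h_\Delta$ is in $E$, and $\hat f$ avoids $C$. \cqfd

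\begin{lemma}\label{lem;punct}
The complement of a point $\xi$ in $\mu^n$ is $(n-1)$-connected and $(n-1)$-connected at infinity.
\end{lemma}

{\it Proof. } Let $f$ be a $k$-sphere missing $\xi$, with $k\leq n-1$, and suppose that it bounds in an open set $O\subset\mu^n$. Apply the disjoint discs property to two copies of the bounding ball. One of the two approximations misses $\xi$. In an $LC^{n-1}$ compactum, sufficiently close $k$-spheres are joined by a small homotopy \cite[Chapter V]{Hu}. Hence $f$ bounds in $O\setminus\{\xi\}$. It remains to take for $O$ the whole space, or a small neighbourhood of $\xi$. \cqfd

\subsection{Recognising the boundary}

\begin{prop}\label{prop;mu}
Let $n\geq1$, and let $L$ be an $n$-admissible complex for $H$ which is $(n-1)$-connected at infinity. Then the boundary $M$ of $\Gamma=G\rtimes H$ is homeomorphic to $\mu^n$.
\end{prop}

{\it Proof. } Call \emph{size} of a non-empty subset $X\subset\Sigma$ the diameter of $\bigcup_{z\in X}\alpha(z)$. It is positive. By Lemma \ref{lem;chambers}, every $k$-sphere in $\Sigma$ with $k\leq n-1$ bounds. By Lemma \ref{lem;fill} and the compactness of $M$, for each $\epsilon>0$, the spheres of small enough size bound balls of size less than $\epsilon$.

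Let $Q$ be a locally finite simplicial complex of dimension at most $n$. Suppose we are given a map $f:Q^0\to M$, and a number $\eta_v>0$ for each vertex $v$. For a simplex $\Delta$, put
$$t_\Delta=\diam f(\Delta^0)+\max_{v\in\Delta^0}\eta_v.$$
Choose $\varphi(v)\in\Sigma$ whose cell lies in the ball of radius $\eta_v$ about $f(v)$. Extend $\varphi$ to $Q$ skeleton by skeleton, choosing on each simplex an extension whose size is at most twice the infimum. By induction on the dimension of $\Delta$, the size of $\varphi(\Delta)$ is bounded by a function of $t_\Delta$ that tends to $0$ with $t_\Delta$. Proposition \ref{prop;push} then gives a non-decreasing function $\omega$, independent of $Q$, $f$ and the $\eta_v$, with $\lim_{t\to0}\omega(t)=0$, such that
\begin{equation}\label{eq;ext}
d\big(r^\pm\varphi(y),f(v)\big)\leq\omega(t_\Delta)\qquad\hbox{for all } y\in\Delta \hbox{ and } v\in\Delta^0.
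\end{equation}

Let $f$ be a $k$-sphere in $M$, with $k\leq n-1$, and let $\eta>0$. Take for $Q$ a locally finite triangulation of the open unit $(k+1)$-ball, whose simplices have diameters tending to $0$ near $S^k$. Give each vertex $v$ the value of $f$ at a nearest point of $S^k$, and put $\eta_v=\eta\cdot\mathrm{dist}(v,S^k)$. Then $t_\Delta\to0$ as $\Delta$ approaches $S^k$. By (\ref{eq;ext}), $r^+\varphi$ extends $f$ continuously to the closed ball. So $M$ is $(n-1)$-connected. Moreover this extension stays within $\omega(\diam f(S^k)+\eta)$ of $f(S^k)$, so $M$ is $LC^{n-1}$.

Let now $f_1,f_2:B^n\to M$ be continuous. Take for $Q$ a fine triangulation of $B^n$, and take the $\eta_v$ small. We obtain maps $\varphi_1,\varphi_2:B^n\to\Sigma$. By (\ref{eq;ext}), $r^+\varphi_1$ and $r^-\varphi_2$ are as close as we wish to $f_1$ and $f_2$. Their images are disjoint. So $M$ has the disjoint $n$-discs property.

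By Lemma \ref{lem;dim}, $\dim M\leq n$. We conclude by Theorem \ref{theo;best} and the remark that follows it. \cqfd

\subsection{The classification, and some examples}

{\it Proof of Theorem \ref{theo;menger}. } If the boundary is $\mu^n$, a maximal parabolic subgroup acts properly discontinuously and cocompactly on the complement of a point. By Lemma \ref{lem;punct} and Proposition \ref{prop;nec}, it is of type $F_n$ and $(n-1)$-connected at infinity. This holds for all $n\geq1$.

Conversely, let $H$ have these two properties, with $n\leq3$. Proposition \ref{prop;L} provides an $n$-admissible complex $L$, which is $(n-1)$-connected at infinity because $H$ is. The group $\Gamma=G\rtimes H$ is hyperbolic relative to the conjugates of $H$, and its boundary is $\mu^n$ by Proposition \ref{prop;mu}. \cqfd

Corollary \ref{coro;curve} is the case $n=1$. Its last assertion holds because, by Stallings' theorem, a finitely generated group with more than one end has an element of infinite order.

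We can also say exactly which local cut points appear in Theorem \ref{theo;all}. If $H$ is one-ended, the boundary we built is the Menger curve, and there are none. If $H$ has several ends, all the parabolic points are local cut points, and no construction can avoid this. Indeed, in a connected and locally connected boundary, the complement of a point that is not a local cut point is path connected and $0$-connected at infinity. If the point is parabolic, Proposition \ref{prop;nec} shows that its stabilizer is one-ended.

Here are some examples, for $n\leq3$. The group $\mathbb{Z}^m$ is a maximal parabolic subgroup for the boundary $\mu^n$ exactly when $m\geq n+1$. More generally, the same holds for the fundamental group of any closed non-positively curved $m$-manifold, since its universal cover is homeomorphic to $\mathbb{R}^m$. The infinite free Burnside groups of finite rank and Grigorchuk's group occur for the Menger curve. So does the wreath product $\mathbb{Z}\wr\mathbb{Z}$, which is one-ended; as it is not finitely presented, it occurs for no other Menger compactum of positive dimension.

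\end{document}
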